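# The general Gel'fand–Pinsker formula by perturbing an optimal code

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of Tan's formula for the capacity of an arbitrary channel whose state is known noncausally to the encoder. We take a nearly optimal code, enlarge one decoding set, and write down the fact that this cannot improve the code much. Averaging that inequality proves achievability. The proof uses no random codebook, binning, covering lemma or Poisson process.

## 1. The theorem

For each $n$, let $S^n$ be a random state with an arbitrary law, and let $W^n(\cdot\mid x^n,s^n)$ be an arbitrary channel. No finiteness, stationarity, ergodicity or memorylessness is assumed. As in [1], conditional laws are assumed to exist, which is automatic on standard Borel alphabets. Logarithms are natural.

A *code with $M$ messages* consists of a possibly randomized encoder $(m,s^n)\mapsto x^n$ and a decoder $\varphi:\mathcal Y^n\to\{1,\dots,M\}$. The message is uniform and independent of the state. Let $C_\varepsilon$ be the supremum of $\liminf_n \frac1n\log M_n$ over code sequences whose average error probabilities satisfy $\limsup_n\varepsilon_n\le\varepsilon$. The *capacity* is $C=\lim_{\varepsilon\downarrow0}C_\varepsilon$.

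The information density of a pair $(U,Z)$ is
$$\imath(u;z)=\log\frac{dP_{UZ}}{d(P_U\times P_Z)}(u,z).$$
If $P_{UZ}$ has a singular part, we put $\imath=+\infty$ on a $(P_U\times P_Z)$-null set carrying that part. For a sequence of pairs, define
$$\begin{aligned}
\underline I(\mathbf U;\mathbf Z)&=\sup\{\alpha:\ \mathbb P[\imath(U^n;Z^n)\le n\alpha]\to0\},\\
\overline I(\mathbf U;\mathbf Z)&=\inf\{\beta:\ \mathbb P[\imath(U^n;Z^n)> n\beta]\to0\}.
\end{aligned}$$

**Theorem (Tan [1, Theorem 1]).**
$$C=\sup\ \big[\,\underline I(\mathbf U;\mathbf Y)-\overline I(\mathbf U;\mathbf S)\,\big],$$
*where the supremum is over all sequences $(S^n,U^n,X^n,Y^n)\sim P_{S^n}P_{U^nX^n|S^n}W^n$.*

Sequences with $\overline I(\mathbf U;\mathbf S)=\infty$ are omitted, since for them the difference is $-\infty$ or undefined.

## 2. Previous proofs and what is new

The theorem extends the memoryless formula of Gel'fand and Pinsker [2] and the stateless formula of Verdú and Han [3]. Its converse is a short application of the Verdú–Han argument. The work lies in achievability, for which the following methods are known.

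| Proof | Random object | Tools used to analyse it |
|---|---|---|
| Tan [1] | a subcodebook per message | modified piggyback lemma of Wyner, covering and packing estimates |
| Verdú [4] | a subcodebook per message | one-shot covering and packing lemmas |
| Watanabe–Kuzuoka–Tan [5] | a subcodebook per message | channel resolvability and simulation |
| Yassaee–Aref–Gohari [6] | a subcodebook per message | likelihood-weighted encoder and decoder, symmetry, bivariate Jensen inequality |
| Li–Anantharam [7] | a marked Poisson process | Poisson functional representation, Poisson matching lemma |
| **This paper** | **one sample from $P_U$** | **Markov's inequality, a change of measure** |

Li and El Gamal [8] also gave a short proof for the memoryless case, using the strong functional representation lemma and Shannon's coding theorem.

The simplest earlier routes to the general theorem that I know are [6] and [7]. The latter gives the average error bound
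$$\varepsilon\le \mathbb E\Big[1-\big(1+Me^{\imath(U;S)-\imath(U;Y)}\big)^{-1}\Big],\tag{1}$$
which remains the benchmark in recent work [9]. Its derivation is short once one has the Poisson matching lemma and its conditional version. These are proved in two appendices of [7], and the construction rests on the mapping theorem for Poisson processes.

**What is new** is the achievability proof, namely the proof of the Lemma in §3.2. Each earlier proof in the table constructs a whole code, and so must show that a message can be sent in almost every state. That is a covering problem. We only try to improve one message of an existing code, and an improvement need only help in a few states. The covering problem therefore never arises. The argument also bounds the error of every message, with no expurgation.

**Credit.** Arguing from an extremal code with threshold sets goes back to Feinstein [10], who adds a new message to a maximal code for a stateless channel. Also for stateless channels, Barman and Fawzi [11] analyse a greedy code by averaging the gain from one extra codeword. Enlarging one cell of a partition is the "expansion move" of local search [12]. I know of no earlier use of the argument below for channels with state. The converse is the standard one [1, 3], included for completeness.

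## 3. The proof

### 3.1 Two standard inequalities

Throughout, $\bar U\sim P_U$ is independent of everything else. The definition of $\imath$ says that, for measurable $h\ge0$,
$$\mathbb E\big[h(U,Z)\,\mathbf 1\{\imath(U;Z)<\infty\}\big]=\mathbb E\big[h(\bar U,Z)\,e^{\imath(\bar U;Z)}\big].\tag{2}$$
Applying this to $h\,\mathbf 1\{\imath\le b\}$, for real $b$, gives
$$\mathbb E\big[h(U,Z)\,\mathbf 1\{\imath(U;Z)\le b\}\big]\le e^{b}\,\mathbb E\,h(\bar U,Z).\tag{A}$$

Applying (2) to functions of $z$ alone gives $\mathbb E\,e^{\imath(\bar U;z)}\le1$ for $P_Z$-almost every $z$. Redefine $\imath(\cdot\,;z)=-\infty$ on the exceptional null set, so that this holds for all $z$. Markov's inequality then gives
$$\mathbb P[\imath(\bar U;z)>a]\le e^{-a}\qquad\text{for every } z.\tag{B}$$

### 3.2 A nearly optimal code is good

We drop the index $n$ and write $x^+=\max\{x,0\}$.

**Lemma.** *Let $(S,U,X,Y)\sim P_SP_{UX|S}W$. For every integer $M\ge1$ and all real $a,b$, there is a code with $M$ messages in which every message has error probability at most*
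$$\mathbb P\big[\imath(U;Y)\le a\ \text{ or }\ \imath(U;S)>b\big]+Me^{b-a}.$$

**Proof.** Call the sum of the $M$ success probabilities of a code its *score*. Scores lie in $[0,M]$. Take a code whose score is within $e^{-a}$ of the supremum.

Fix a message $m$, and let $c(s)$ be its success probability in state $s$. Let $Q_k$ be the law of the channel output when message $k$ is sent. Put
$$T_u=\{y:\imath(u;y)>a\},\qquad q(u,s)=\int W(T_u\mid x,s)\,P_{X|US}(dx\mid u,s).$$
Thus $q(U,S)=\mathbb P[\imath(U;Y)>a\mid U,S]$.

For a fixed $u$, make two changes to the code and leave the rest as it is:

* Decode every $y\in T_u$ as $m$.
* In the states $s$ with $q(u,s)>c(s)$, send $m$ by drawing the input from $P_{X|US}(\cdot\mid u,s)$.

The new decoding set of $m$ contains both the old one and $T_u$. So $m$ now succeeds in state $s$ with probability at least $\max\{c(s),q(u,s)\}$. Every other message $k$ keeps its output law, so its success probability falls by at most $Q_k(T_u)$. The score cannot rise by more than $e^{-a}$, and hence
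$$\mathbb E\big[(q(u,S)-c(S))^+\big]\ \le\ \sum_{k\ne m}Q_k(T_u)+e^{-a}.\tag{3}$$

Average (3) over $u\sim P_U$. By (B), each fixed $y$ lies in $T_{\bar U}$ with probability at most $e^{-a}$. Thus $\mathbb E\,Q_k(T_{\bar U})\le e^{-a}$, and the right side of (3) averages to at most $Me^{-a}$. Multiplying by $e^b$ and using (A),
$$\begin{aligned}
Me^{b-a}&\ \ge\ e^b\,\mathbb E\big[(q(\bar U,S)-c(S))^+\big]\\
&\ \ge\ \mathbb E\big[(q(U,S)-c(S))^+\,\mathbf 1\{\imath(U;S)\le b\}\big]\\
&\ \ge\ \mathbb P\big[\imath(U;Y)>a,\ \imath(U;S)\le b\big]-\mathbb E\,c(S).
\end{aligned}$$
Since $\mathbb E\,c(S)$ is the success probability of $m$ in the original code, this is the claim. ∎

### 3.3 Proof of the theorem

**Achievability.** Trivially $C\ge0$. Suppose $0\le R<\underline I(\mathbf U;\mathbf Y)-\overline I(\mathbf U;\mathbf S)$. Choose reals $\alpha<\underline I(\mathbf U;\mathbf Y)$ and $\beta>\overline I(\mathbf U;\mathbf S)$ with $R<\alpha-\beta$. The Lemma with $M=\lceil e^{nR}\rceil$, $a=n\alpha$ and $b=n\beta$ gives codes with error at most
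$$\mathbb P[\imath(U^n;Y^n)\le n\alpha]+\mathbb P[\imath(U^n;S^n)>n\beta]+2e^{n(R+\beta-\alpha)}.$$
All three terms tend to $0$, so $C\ge R$.

**Converse.** Let $R<C$. For each $j\ge1$ we have $R<C_{1/(2j)}$. So there is $n_j$ such that, for all $n\ge n_j$, some code has at least $e^{nR}$ messages and error at most $1/j$. Take $n_1<n_2<\cdots$ and use the $j$th family for $n_j\le n<n_{j+1}$. This gives one code sequence with $\varepsilon_n\to0$ and $M_n\ge e^{nR}$ for large $n$.

Let $U^n$ be the message, and let $X^n,Y^n$ be the input and output under this code. Their joint law with $S^n$ has the required form. Since $U^n$ is independent of $S^n$, we have $\overline I(\mathbf U;\mathbf S)=0$.

Apply (A) with $Z=Y^n$ and $h(u,y)=\mathbf 1\{\varphi_n(y)=u\}$, for which $\mathbb E\,h(\bar U^n,Y^n)=1/M_n$. For every $\delta>0$,
$$\mathbb P[\imath(U^n;Y^n)\le n(R-\delta)]\le\varepsilon_n+\frac{e^{n(R-\delta)}}{M_n}\longrightarrow0.$$
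Hence $\underline I(\mathbf U;\mathbf Y)-\overline I(\mathbf U;\mathbf S)\ge R$. As $R<C$ was arbitrary, the supremum is at least $C$. ∎

## 4. Complements

Nothing in this section is needed for the theorem.

**Maximal error.** The Lemma bounds the error of each message, averaged over the state. So the same proof gives the formula under the maximal error criterion. With a constant state, $U=X$ and $b=0$, the Lemma is Feinstein's bound.

**All optimal codes are good.** Suppose the best score is attained, as it is for finite alphabets. For an optimal code, the last term of (3) can be dropped. Thus every code of minimum average error satisfies the Lemma with $M-1$ in place of $M$ in the bound. It does so for each message, and for all $P_{UX|S}$, $a$ and $b$ at once.

**A single threshold.** Integrating the same perturbation inequality over the threshold merges the two error events.

**Proposition.** *In the setting of the Lemma, suppose $\imath(U;S)<\infty$ almost surely. For every $\gamma>0$ there is a code with $M$ messages in which every message has error probability at most*
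$$\mathbb P\big[\imath(U;Y)-\imath(U;S)<\log\gamma\big]+M/\gamma.$$

**Proof.** Put $\tau(u,s)=\gamma e^{\imath(u;s)}$, and choose $K>0$ with $\mathbb P[\tau(U,S)>K]\le 1/(2\gamma)$. Take a code whose score is within $1/(2K)$ of the supremum. Fix $m$, and define $c$ and $Q_k$ as before.

Let $T_{u,t}=\{y:e^{\imath(u;y)}\ge t\}$, and define $q_t$ like $q$, with $T_{u,t}$ in place of $T_u$. The argument for (3) gives
$$\mathbb E\big[(q_t(u,S)-c(S))^+\big]\le\sum_{k\ne m}Q_k(T_{u,t})+\frac1{2K}.$$
Average over $u\sim P_U$ and integrate over $0<t\le K$. For every $y$,
$$\int_0^\infty\mathbb P[y\in T_{\bar U,t}]\,dt=\mathbb E\,e^{\imath(\bar U;y)}\le1,$$
so the right side becomes at most $M-\frac12$.

On the left, keep only the region $t\le\tau(u,s)\le K$. There $q_t(u,s)\ge r(u,s):=q_{\tau(u,s)}(u,s)$. By (2),
$$\begin{aligned}
M-\tfrac12&\ \ge\ \mathbb E\big[\tau(\bar U,S)\,(r(\bar U,S)-c(S))^+\,\mathbf 1\{\tau(\bar U,S)\le K\}\big]\\
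&\ =\ \gamma\,\mathbb E\big[(r(U,S)-c(S))^+\,\mathbf 1\{\tau(U,S)\le K\}\big]\\
&\ \ge\ \gamma\big(\mathbb E\,r(U,S)-\mathbb E\,c(S)\big)-\tfrac12 .
\end{aligned}$$
Since $\mathbb E\,r(U,S)=\mathbb P[\imath(U;Y)-\imath(U;S)\ge\log\gamma]$, the claim follows. ∎

With $\gamma=M\sqrt n$, this is the inequality from which Li and Anantharam [7] derive Scarlett's second-order achievable rate [13], here for maximal error. For average error, (1) is numerically sharper than both the Lemma and the Proposition, and no improvement on it is claimed.
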